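\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ta}{\tilde a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\qtar}{\mathcal{U}_q(\widehat{\mathfrak g}_\mu)}
\newcommand{\cf}[1]{[\![#1]\!]}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Vertex representations of symmetrizable type]{Vertex representations of twisted quantum affinizations of symmetrizable type}
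\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct vertex representations of the twisted quantum affinization of every symmetrizable generalized Cartan matrix by every diagram automorphism, with no linking condition. For a class of automorphisms that includes the identity, the construction reaches exactly the positive integer levels at which a nonzero restricted integrable module exists.
\end{abstract}
\maketitle

\section{Introduction}

Drinfeld's current presentation \cite{Dr} makes it possible to realize modules of quantum affine algebras by vertex operators. Frenkel and Jing \cite{FJ} did this at level one for the untwisted simply-laced algebras, and Jing \cite{J1} for the twisted ones. Non-simply-laced algebras have been treated one type at a time; see for instance \cite{Be,JKM,J3}.

The current presentation extends to any symmetrizable generalized Cartan matrix $A$ \cite{GKV,J2,Na,He}. In the untwisted case, vertex representations were given by Saito \cite{Sa} for quantum toroidal algebras of type $A$ and by Jing \cite{J2} for symmetric matrices. Chen, Jing, Kong and Tan \cite{CJKT1} introduced a twisted quantum affinization $\qtar$ for simply-laced $A$ and a diagram automorphism $\mu$ subject to a linking condition. Their main theorem is a level one vertex representation of this algebra.

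The class of algebras has grown since then. The same authors \cite{CJKT2} defined $\qtar$ for symmetrizable $A$ under two linking conditions. Kong \cite{K1,K2} related the restricted modules to quantum vertex algebras defined by generators and relations. Negu\c{t} and Wang \cite{NW} used shuffle algebras to define the level zero algebra for an arbitrary automorphism. As far as we know, vertex representations have not been constructed in this generality, even for $\mu=1$. One may therefore ask whether they exist for all pairs $(A,\mu)$, and at which levels.

In this paper we show that they do exist. Let $(r_ia_{ij})$ be the symmetrized matrix, and call a positive integer $c$ \emph{admissible} if
\begin{equation}\label{eq:adm}
r_i\mid c\quad\text{and}\quad c\ge -r_ia_{ij}\qquad\text{for all } i,j.
\end{equation}
For every $A$, every $\mu$ and every admissible $c$, we construct a vertex representation of $\qtar$ of level $c$ (Theorem \ref{thm:main}). The theorem also shows that \eqref{eq:adm} is necessary for the existence of a nonzero restricted integrable module when $\mu=1$, and for a larger class of automorphisms. The result of \cite{CJKT1} corresponds to simply-laced $A$, $c=1$ and $\mu$ satisfying their linking condition. For $A$ of finite or affine type other than $A_1^{(1)}$, we obtain level one modules for all $\mu$ by a single formula. On these modules every relation of the shuffle algebra holds.

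Each current $x_i^\pm(z)$ is realized as a sum of $c/r_i$ vertex operators. Sums of vertex operators occur in \cite{JKM,J3}. For a single vertex, our sum is modelled on the one that Ding and Miwa \cite{DM} obtain from Drinfeld's coproduct. The new ingredient is an ordered simply-laced unfolding of $A$, which prescribes the contractions between different vertices. The twisting follows Lepowsky \cite{Lep} and \cite{CJKT1}. We reduce the Serre relations to vanishing on ``wheels'', an idea from the theory of shuffle algebras \cite{E} that is also used in \cite{CJKT2}. The device of deleting arrows to break oriented cycles appears in \cite{Ne}.

Sect.~2 defines $\qtar$. The vertex operators and the main theorem are given in Sect.~3, and the theorem is proved in Sect.~4.

Throughout, $q\in\C^\times$ is not a root of unity, and a square root $q^{1/2}$ is fixed. We write $[n]_t=(t^n-t^{-n})/(t-t^{-1})$ and $\delta(z)=\sum_{n\in\Z}z^n$.

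\section{Twisted quantum affinizations}

In this section we define $\qtar$ without linking conditions and compare it with the earlier definitions.

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite. Let $\mu$ be a permutation of $I$ of order $N$ with $a_{\mu(i)\mu(j)}=a_{ij}$, and let $\xi$ be a primitive $N$-th root of unity. Fix positive integers $r_i=r_{\mu(i)}$ such that $b_{ij}=r_ia_{ij}$ is symmetric, and put $q_i=q^{r_i}$. Write $\cO(i)$ for the orbit of $i$, and set
\[
d_i=\#\{k\in\Z_N\mid \mu^k(i)=i\},\qquad \Gamma_{ij}=\{k\in\Z_N\mid a_{i\mu^k(j)}\ne0\}.
\]
The two linking conditions of \cite{CJKT2} are the following. We do not assume them.
\begin{itemize}
\item[(LC1)] $\sum_{i'\in\cO(i)}a_{i'i}>0$ for all $i\in I$.
\item[(LC2)] If $j\notin\cO(i)$, then the numbers $a_{i\mu^k(j)}$, $k\in\Gamma_{ij}$, are all equal.
\end{itemize}
Following \cite{NW}, we call $I'\subset I$ \emph{strongly symmetrizable} if $b_{ij}\in\{0,-\max(r_i,r_j)\}$ for all $i\ne j$ in $I'$. The set $I$ has this property if $A$ is simply-laced, or of finite or affine type other than $A_1^{(1)}$.

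For $i,j\in I$ put
\[
F_{ij}^\pm(z,w)=\prod_{k\in\Gamma_{ij}}\big(z-\xi^kq^{\pm b_{i\mu^k(j)}}w\big),\qquad
G_{ij}^\pm(z,w)=\prod_{k\in\Gamma_{ij}}\big(q^{\pm b_{i\mu^k(j)}}z-\xi^kw\big),
\]
and $g_{ij}(x)=G^+_{ij}(1,x)/F^+_{ij}(1,x)$. Then $G_{ij}^\pm(z,w)/F_{ij}^\pm(z,w)=g_{ij}(w/z)^{\pm1}$.

To state the Serre relations, fix a sign and indices $i_1,\dots,i_n\in I$. Consider an expression
\begin{equation}\label{eq:expr}
\sum_{\sigma\in S_n}p_\sigma(z_1,\dots,z_n)\,x^\pm_{i_{\sigma(1)}}(z_{\sigma(1)})\cdots x^\pm_{i_{\sigma(n)}}(z_{\sigma(n)})
\end{equation}
with Laurent polynomials $p_\sigma$. We say that $u$ \emph{precedes} $v$ in $\sigma$ if $\sigma^{-1}(u)<\sigma^{-1}(v)$. We call \eqref{eq:expr} \emph{null} if the identity of rational functions
\[
\sum_{\sigma\in S_n}p_\sigma g_\sigma=0,\qquad
g_\sigma=\prod_{\substack{u<v\\ v\text{ precedes }u\text{ in }\sigma}}g_{i_vi_u}(z_u/z_v)^{\pm1},
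\]
holds. In other words, a null expression vanishes when its currents are formally reordered by means of the functions $g_{ij}$.

For $u\ne v$ in $\{1,\dots,n\}$ and each $k\in\Gamma_{i_ui_v}$, draw an \emph{arrow} $e\colon u\to v$. Its \emph{exponent} and its \emph{form} are
\[
b_e=b_{i_u\mu^k(i_v)},\qquad \ell_e=1-\xi^kq^{\pm b_e}z_v/z_u .
\]
The arrow is \emph{forward} in $\sigma$ if $u$ precedes $v$. It is \emph{cleared} if $\ell_e$ divides $p_\sigma$ whenever $e$ is forward in $\sigma$. A \emph{Serre expression} is a null expression of one of the following two kinds.
\begin{itemize}
\item[(S1)] The indices $i_1,\dots,i_n$ lie in a $\mu$-stable strongly symmetrizable subset of $I$.
\item[(S2)] The indices are $i_1=\dots=i_m=i$ and $i_{m+1}=j$, where $a_{ij}<0$ and $m=1-a_{ij}$. Every uncleared arrow within $\{1,\dots,m\}$ has exponent $2r_i$ or $-r_i$, and every uncleared arrow incident to $m+1$ has exponent $b_{ij}$.
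\end{itemize}

\begin{de}\label{de:U}
The algebra $\qtar$ is generated over $\C$ by $\gamma^{\pm1/2}$, $k_i^{\pm1}$, $h_{i,m}$ and $x^\pm_{i,n}$, where $i\in I$, $0\ne m\in\Z$ and $n\in\Z$. Put
\[
\phi_i^\pm(z)=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{\pm m>0}h_{i,m}z^{-m}\Big),\qquad
x_i^\pm(z)=\sum_{n\in\Z}x^\pm_{i,n}z^{-n}.
\]
The relations, in which $g_{ij}(x)$ is expanded at $x=0$, are
\begin{align*}
&\text{(Q0)}&&x^\pm_{\mu(i)}(z)=x_i^\pm(\xi^{-1}z),\quad \phi^\pm_{\mu(i)}(z)=\phi_i^\pm(\xi^{-1}z),\\
&\text{(Q1)}&&\gamma^{1/2}\text{ is central},\quad \gamma^{\pm1/2}\gamma^{\mp1/2}=k_i^{\pm1}k_i^{\mp1}=1,\\
&\text{(Q2)}&&[\phi_i^\pm(z),\phi_j^\pm(w)]=0=[k_i,\phi_j^\pm(w)],\\
&\text{(Q3)}&&k_ix_j^\pm(z)k_i^{-1}=q^{\pm\sum_{k\in\Z_N}b_{i\mu^k(j)}}x_j^\pm(z),\\
&\text{(Q4)}&&\phi_i^+(z)\phi_j^-(w)=\phi_j^-(w)\phi_i^+(z)\,g_{ij}(\gamma w/z)^{-1}g_{ij}(\gamma^{-1}w/z),\\
&\text{(Q5)}&&\phi_i^+(z)x_j^\pm(w)=x_j^\pm(w)\phi_i^+(z)\,g_{ij}(\gamma^{\mp1/2}w/z)^{\pm1},\\
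&\text{(Q6)}&&\phi_i^-(z)x_j^\pm(w)=x_j^\pm(w)\phi_i^-(z)\,g_{ji}(\gamma^{\mp1/2}z/w)^{\mp1},\\
&\text{(Q7)}&&[x_i^+(z),x_j^-(w)]=\sum_{k\in\Z_N}\frac{\delta_{i,\mu^k(j)}}{q_i-q_i^{-1}}
\Big(\phi_i^+(\gamma^{-\frac12}z)\delta\big(\tfrac{\gamma\xi^kw}{z}\big)-\phi_i^-(\gamma^{\frac12}z)\delta\big(\tfrac{\xi^kw}{\gamma z}\big)\Big),\\
&\text{(Q8)}&&F_{ij}^\pm(z,w)x_i^\pm(z)x_j^\pm(w)=G_{ij}^\pm(z,w)x_j^\pm(w)x_i^\pm(z),\\
&\text{(Q9)}&&\text{every Serre expression is zero.}
\end{align*}
\end{de}

A module has \emph{level} $c$ if $\gamma^{1/2}$ acts as $q^{c/2}$. It is \emph{restricted} if every vector is killed by $x^\pm_{i,n}$ for all large $n$. It is \emph{integrable} if the $k_i$ are diagonalizable and all $x_{i,n}^\pm$ are locally nilpotent.

The next lemma shows that (Q9) contains a relation of Drinfeld's form for every $\mu$ and every pair of adjacent vertices. The identity in its proof goes back to \cite{J2}.

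\begin{lem}\label{lem:serre}
Let $a_{ij}<0$, $m=1-a_{ij}$ and $w=z_{m+1}$, and take $i_1,\dots,i_{m+1}$ as in \textup{(S2)}. Let $\mathring F^\pm,\mathring G^\pm$ be $F^\pm,G^\pm$ with the factor $k=0$ omitted. Then
\[
\sum_{\sigma\in S_m}\sum_{l=0}^m(-1)^l\qbin ml_{q_i}\pi_{\sigma,l}\,
x_i^\pm(z_{\sigma(1)})\cdots x_i^\pm(z_{\sigma(l)})x_j^\pm(w)x_i^\pm(z_{\sigma(l+1)})\cdots x_i^\pm(z_{\sigma(m)})
\]
is a Serre expression. Here $\pi_{\sigma,l}$ is the product, over $1\le u<v\le m+1$, of $\mathring F^\pm_{i_ui_v}(z_u,z_v)$ if $z_u$ stands to the left of $z_v$, and of $\mathring G^\pm_{i_ui_v}(z_u,z_v)$ otherwise.
\end{lem}

\begin{proof}
All arrows with $k\ne0$ are cleared, so only nullity has to be shown. The polynomials $\pi_{\sigma,l}$ cancel the factors with $k\neq0$ in $g_\sigma$, up to a factor common to all terms. We may thus assume $\mu=1$. Replacing $q$ by $q^{-1}$ if necessary, we take the upper sign. Nullity then means that
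\[
\sum_{\sigma,l}(-1)^l\qbin ml_{q_i}\prod_{u<v\le m}\frac{z_{\sigma(u)}-q_i^{-2}z_{\sigma(v)}}{z_{\sigma(u)}-z_{\sigma(v)}}
\prod_{u\le l}(q_i^{1-m}z_{\sigma(u)}-w)\prod_{l<u\le m}(z_{\sigma(u)}-q_i^{1-m}w)
\]
is zero. This is a homogeneous polynomial, symmetric in $z_1,\dots,z_m$ and of degree at most one in each of them. No elementary symmetric polynomial vanishes at $z_u=q_i^{-2u}z$, so it suffices to evaluate there. Only $\sigma=1$ contributes. With $L_n=q_i^{-n}z-w$, the last two products give
\[
q_i^{(1-m)(m-l)}L_{m+1}\prod_{u=1}^{m-1}L_{2l+2u+1-m}.
\]
As a function of $l$, this is a linear combination of $q_i^{(m-1-2n)l}$ for $0\le n\le m-1$. The sum over $l$ vanishes by the $q$-binomial theorem.
\end{proof}

\begin{rem}\label{rem:compare}
Relations (Q0)--(Q8) are those of \cite{CJKT1}, with $b_{ij}$ in place of $a_{ij}$. Since (Q9) imposes many relations, our algebra is a quotient of several earlier ones, and Theorem \ref{thm:main} gives modules for them too.

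(a) For $\mu=1$, Lemma \ref{lem:serre} gives the usual affine quantum Serre relations, as in \cite{He}.

(b) The two families of Serre relations in \cite{CJKT1} are of kind (S1). Indeed, on the Fock space of that paper the $\sigma$-th product of currents is a fixed nonzero normally ordered product times an expansion of $g_\sigma f$, where $f\ne0$ is rational. Clearing denominators shows that a relation valid there is null.

(c) Under (LC1) and (LC2), every orbit is strongly symmetrizable, and the condition on arrows in (S2) is automatic for $j\notin\cO(i)$. So (Q9) contains every null expression in three currents $x_i^\pm$, or in $1-a_{ij}$ currents $x_i^\pm$ and one current $x_j^\pm$. These are the degrees of the Serre relations of \cite{CJKT2}, where the ground ring is $\C[[\hbar]]$.

(d) If $I$ is strongly symmetrizable, then (Q9) contains all null expressions. An element in the kernel of the map to the shuffle algebra \cite{NW} is the constant term of a null expression, obtained by symmetrizing over the variables with equal index. Hence all relations of the shuffle algebra hold in $\qtar$. For other matrices we neither impose nor prove all of them; see the zig-zag relations of \cite{Ne}.
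\end{rem}

\section{Vertex representation of $\qtar$}

In this section we fix an admissible integer $c$ and construct the vertex operators. We begin with a combinatorial lemma.

\begin{lem}\label{lem:matrix}
For $1\le p\le n$ there is a symmetric $0$-$1$ matrix $M=M_{n,p}$, indexed by $0\le x,y\le n-1$ and with all column sums $p$, such that
$\Theta(x,y)=\sum_{x'<x}M(x',y)-\sum_{x'>x}M(x',y)$ satisfies
\begin{align*}
\Theta(x,y)&=-\Theta(y,x)&&\text{if }M(x,y)=0,\\
2x-\Theta(x,y)&=2y-\Theta(y,x)&&\text{if }M(x,y)=1.
\end{align*}
For $p=1$ it is the identity matrix.
\end{lem}

\begin{proof}
If $p=n$, take all entries equal to $1$; then $\Theta(x,y)=2x+1-n$. Let $p<n$. The regions
\[
\mathrm{I}\colon x+y<p,\qquad \mathrm{II}\colon x+y>2n-2-p,\qquad \mathrm{III}\colon |x-y|>p
\]
are disjoint. Let IV be the rest of the square. Put $M=1$ on I and II, and $M=0$ on III. On IV put $M=1$ exactly when $x+y+p$ is odd. This matrix is symmetric, and it is the identity for $p=1$.

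Column $y$ meets IV in the nonempty range $x_0\le x\le x_1$, where
\[
x_0=|y-p|,\qquad x_1=\min(y+p,\,2n-2-p-y).
\]
In this range it reads $0,1,0,\dots,1,0$. The entries with $x<x_0$ lie all in I or all in III, and they include $(x_0-y+p)/2$ ones. The entries with $x>x_1$ lie all in II or all in III, and they include $(y+p-x_1)/2$ ones. So the column sum is $p$. On I, II, III and IV respectively, $\Theta(x,y)$ equals
\[
2x+1-p,\qquad 2x+1+p-2n,\qquad p\,\mathrm{sgn}(x-y),\qquad x-y .
\]
Both identities follow.
\end{proof}

For example, the rows of $M_{5,3}$ are $11100$, $11010$, $10101$, $01011$, $00111$.

A \emph{color over} $i\in I$ is a pair $\al=(i,s)$ with $s\in\{0,r_i,\dots,c-r_i\}$. We picture it as the interval $[s,s+r_i]\subset[0,c]$ and put $c_\al=2s+r_i-c$. The automorphism acts on colors by $\mu(i,s)=(\mu(i),s)$.

For $\al=(i,s)$ and $\be=(j,s')$, put $\ta_{\al\be}=2\delta_{ss'}$ if $i=j$, and $\ta_{\al\be}=0$ if $a_{ij}=0$. If $a_{ij}<0$, then $e=\mathrm{lcm}(r_i,r_j)$ divides both $c$ and $b_{ij}$, and we put
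\[
\ta_{\al\be}=-M_{c/e,\,|b_{ij}|/e}\big(\lfloor s/e\rfloor,\lfloor s'/e\rfloor\big).
\]
This is where \eqref{eq:adm} is used. The matrix $(\ta_{\al\be})$ is a $\mu$-invariant simply-laced generalized Cartan matrix, and $\sum_s\ta_{(i,s),\be}=a_{ij}$. Set
\[
\eta_{\al\be}=r_i\Big(\sum_{s''>s}-\sum_{s''<s}\Big)\ta_{(i,s''),\be},\qquad
\omega_{\al\be}=(1+\ta_{\al\be})\,\eta_{\al\be}.
\]

\begin{lem}\label{lem:eta}
If $\ta_{\al\be}=0$, then $\eta_{\al\be}=-\eta_{\be\al}$. If $\ta_{\al\be}\ne0$, then $c_\al-\eta_{\al\be}=c_\be-\eta_{\be\al}$. In all cases $\omega_{\al\be}=-\omega_{\be\al}$.
\end{lem}

\begin{proof}
If $i=j$, then $\eta_{\al\be}=2r_i\,\mathrm{sgn}(s'-s)$. If $a_{ij}=0$, then $\eta_{\al\be}=0$. If $a_{ij}<0$, put $x=\lfloor s/e\rfloor$ and $y=\lfloor s'/e\rfloor$. Then
\[
\eta_{\al\be}=e\,\Theta(x,y)+M(x,y)\big(c_\al+c-(2x+1)e\big),
\]
and Lemma \ref{lem:matrix} applies. The claim on $\omega$ follows, since $\eta_{\al\al}=0$.
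\end{proof}

Let $\Lambda=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$. For $\al$ over $i$ and $\be$ over $j$, define elements of $\Lambda$ by
\begin{gather*}
R_{\al\be}=t^{\eta_{\al\be}}[1+\ta_{\al\be}]_{t^{r_i}},\qquad
P_{\al\be}=R_{\al\be}-t^{b_{ij}},\qquad
Q_{\al\be}=-t^{c_\al-\eta_{\al\be}}[\ta_{\al\be}]_{t^{r_i}},\\
D_{ij}=t^{-b_{ij}}-t^{b_{ij}},\qquad \Delta_\al=t^{c_\al+r_i}-t^{c_\al-r_i}.
\end{gather*}
The coefficients of $R_{\al\be}$ are nonnegative. Lemma \ref{lem:eta} gives
\begin{equation}\label{eq:sym}
R_{\al\be}=\overline{R_{\be\al}},\qquad P_{\al\be}=\overline{P_{\be\al}}+D_{ij},\qquad Q_{\al\be}=Q_{\be\al}.
\end{equation}
For $P=\sum_nP_nt^n\in\Lambda$ write $\cf P(x)=\prod_n(1-q^nx)^{P_n}$. Then
\begin{equation}\label{eq:inv}
\cf P(x)=(-x)^{P(1)}q^{P'(1)}\cf{\bar P}(1/x).
\end{equation}

We now define the oscillators. Let $S$ be the polynomial algebra in variables $y_{\al,-m}$, for all colors $\al$ and all $m>0$, modulo the relations $y_{\mu\al,-m}=\xi^{-m}y_{\al,-m}$. For $m>0$ let $y_{\al,m}$ be the derivation of $S$ with
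\[
[y_{\al,m},y_{\be,-n}]=\frac{\delta_{mn}}m\sum_{k\in\Z_N}\xi^{km}P_{\al,\mu^k\be}(q^m).
\]
It is well defined, and $y_{\mu\al,m}=\xi^my_{\al,m}$.

A \emph{field} is a pair $V=(V_-,V_+)$ of $\Lambda$-linear combinations $V_\pm=\sum_\al V_{\pm,\al}\,\al$ of colors. For fields $V$ and $W$ put
\begin{gather*}
(V,W)=\sum_{\al,\be}\overline{V_{+,\al}}\,W_{-,\be}\,P_{\al\be},\\
E(V,z)=\exp\Big(\sum_{\al,\,m>0}V_{-,\al}(q^m)\,y_{\al,-m}z^m\Big)
\exp\Big(-\sum_{\al,\,m>0}V_{+,\al}(q^{-m})\,y_{\al,m}z^{-m}\Big).
\end{gather*}
Then $E(tV,z)=E(V,qz)$ and $E(\mu V,z)=E(V,\xi^{-1}z)$. Moreover
\begin{equation}\label{eq:wick}
E(V,z)E(W,w)=\prod_{k\in\Z_N}\cf{(V,\mu^kW)}(\xi^kw/z)\,:\!E(V,z)E(W,w)\!:,
\end{equation}
where the scalar factor is expanded in $w/z$ and normal ordering puts the derivations on the right.

We need the following fields. For $s\in\{0,r_i,\dots,c\}$ let
\[
\Psi_i(s)=\Big(-\sum_{s''\ge s}\Delta_{(i,s'')}\,(i,s''),\ \sum_{s''<s}\Delta_{(i,s'')}\,(i,s'')\Big).
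\]
For $\al=(i,s)$ let $Y_\al^+=(\al,\al)$. Since $\Psi_i(s+r_i)-\Psi_i(s)=\Delta_\al Y_\al^+$, we may put
\begin{equation}\label{eq:Yminus}
Y_\al^-=\Psi_i(s)-t^{c_\al-r_i}Y_\al^+=\Psi_i(s+r_i)-t^{c_\al+r_i}Y_\al^+ .
\end{equation}

Next come the zero modes. Fix a set $\check I$ of orbit representatives in $I$. Let $J$ be the set of colors over $\check I$, and let $L=\bigoplus_{\al\in J}\Z\al$. For $\al,\be\in J$ put
\begin{gather*}
(\al|\be)=\sum_{k\in\Z_N}\ta_{\al,\mu^k\be},\qquad
\theta_\al(\be)=-\sum_{k\in\Z_N}\big(\eta_{\al,\mu^k\be}+c_\al\ta_{\al,\mu^k\be}\big),\\
C(\al,\be)=\prod_{k\in\Z_N}(-\xi^k)^{-\ta_{\al,\mu^k\be}}\,q^{-\omega_{\al,\mu^k\be}}.
\end{gather*}
Extend $(\cdot|\cdot)$ and $\theta_\al$ additively to $L$. The substitution $k\mapsto-k$ gives $C(\al,\be)C(\be,\al)=1$. It also gives $C(\al,\al)=1$, because the factors with $2k=0$ equal $1$.

Let $T$ be the quantum torus with generators $e_\al^{\pm1}$, $\al\in J$, and relations $e_\al e_\be=C(\al,\be)e_\be e_\al$. It is graded by $L$, with one-dimensional components $T_\lambda$. Let $e_\al$ act on $T$ by left multiplication. Let $z^\al$, $q^{\theta_\al}$ and $K_i(s)$ act on $T_\lambda$ by the scalars
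\[
z^{(\al|\lambda)},\qquad q^{\theta_\al(\lambda)},\qquad
q^{\,r_i\left(\sum_{s''<s}-\sum_{s''\ge s}\right)((i,s'')|\lambda)}
\]
respectively. Put $K_i=K_i(c)=K_i(0)^{-1}$.

The Fock space is $\cF=S\otimes T$. For $\al\in J$ we define the vertex operators
\[
X_\al^+(z)=E(Y_\al^+,z)\,e_\al\,z^{\al},\qquad
X_\al^-(z)=E(Y_\al^-,z)\,e_\al^{-1}\,z^{(\al|\al)}z^{-\al}q^{\theta_\al}.
\]
If $\al$ lies over $i$, then $(\al|L)\subset d_i\Z$, so these are series in $z^{d_i}$. We may therefore define $X^\pm_{\mu^k\al}(z)=X^\pm_\al(\xi^{-k}z)$ for all $k$.

It remains to fix some constants. For $\al=(i,s)\in J$ let
\[
\rho_\al(x)=x^{(\al|\al)}\prod_{k\in\Z_N}\cf{Q_{\al,\mu^k\al}}(\xi^kx).
\]
We have $Q_{\al\al}=-t^{c_\al+r_i}-t^{c_\al-r_i}$. The factors with $k\ne0$ have no zero or pole in $q^\Z$, since $q$ is not a root of unity. Hence the numbers
\[
\rho_\al^\pm=\big[(1-q^{c_\al\pm r_i}x)\rho_\al(x)\big]_{x=q^{-c_\al\mp r_i}}
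\]
are finite and nonzero. Choose $\kappa_\al,\epsilon_i\in\C^\times$ such that
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa_{(i,s-r_i)}\rho^+_{(i,s-r_i)}+\kappa_{(i,s)}\rho^-_{(i,s)}=0\qquad(0<s<c),\\
\kappa_{(i,c-r_i)}\rho^+_{(i,c-r_i)}=\frac{\epsilon_i}{q_i-q_i^{-1}},\qquad
\kappa_{(i,0)}\rho^-_{(i,0)}=-\frac{\epsilon_i^{-1}}{q_i-q_i^{-1}}.
\end{gathered}
\end{equation}
The first line determines the $\kappa_{(i,s)}$ up to a common factor. The second line then determines that factor and $\epsilon_i$ up to a common sign.

We can now state the main result.

\begin{thm}\label{thm:main}
Let $A$ be a symmetrizable generalized Cartan matrix and $\mu$ any automorphism of $A$.
\begin{enumerate}
\item For every admissible $c$, the Fock space $\cF$ is a restricted $\qtar$-module of level $c$. The action is given for $i\in\check I$ by
\begin{align*}
\phi_i^+(z)&\mapsto\epsilon_iK_i\,E(\Psi_i(c),q^{-c/2}z),&
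x_i^+(z)&\mapsto\sum_{s}X^+_{(i,s)}(z),\\
\phi_i^-(z)&\mapsto\epsilon_i^{-1}K_i^{-1}E(\Psi_i(0),q^{c/2}z),&
x_i^-(z)&\mapsto\sum_{s}\kappa_{(i,s)}X^-_{(i,s)}(z),
\end{align*}
and for the other indices by \textup{(Q0)}.
\item If $\mu$ satisfies \textup{(LC1)}, then $\cF$ is integrable.
\item Suppose that no two vertices in one orbit are adjacent and that \textup{(LC2)} holds; for example, let $\mu=1$. Then $\qtar$ has a nonzero restricted integrable module of a given positive integer level $c$ if and only if $c$ is admissible.
\end{enumerate}
\end{thm}

\begin{rem}
If $I$ is strongly symmetrizable, the least admissible value is $c=\mathrm{lcm}(r_i\mid i\in I)$, which is level one in the usual normalization. If $A$ is simply-laced and $r_i=c=1$, there is one color over each vertex. The operators are then those of \cite{CJKT1}, up to the normalization of the zero modes.

For $A_1^{(1)}$ with $r_i=1$ and $\mu=1$, part (3) gives exactly the levels $c\ge2$. This does not conflict with the level one module of \cite{J2}, since for symmetric non-simply-laced matrices the algebra of \cite{J2,Na} differs from that of \cite{He} used here. We do not claim the necessity of \eqref{eq:adm} outside the hypotheses of (3).
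\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Until Proposition \ref{prop:necessary}, the level $c$ is admissible. We verify operator identities on matrix coefficients with respect to a monomial basis of $\cF$. The matrix coefficients of a normally ordered product are Laurent polynomials.

The module is clearly restricted, and (Q0)--(Q3) follow from the definitions. Relations (Q4)--(Q8) are compatible with (Q0), so it suffices to check them for $i,j\in\check I$. We first compute the contractions.

\begin{lem}\label{lem:pair}
Let $\al=(i,s)$ and $\be=(j,s')$ be any colors, and let $D=D_{ij}$. Then
\begin{gather*}
(Y_\al^+,Y_\be^+)=P_{\al\be},\quad (Y_\al^-,Y_\be^-)=\overline{P_{\al\be}},\quad
(Y_\al^+,Y_\be^-)=Q_{\al\be},\quad (Y_\al^-,Y_\be^+)=\overline{Q_{\al\be}},\\
(\Psi_i(c),Y_\be^+)=(Y_\be^+,\Psi_i(0))=t^{-c}D,\qquad
(\Psi_i(c),Y_\be^-)=(Y_\be^-,\Psi_i(0))=-D,\\
(\Psi_i(c),\Psi_j(0))=(t^{-2c}-1)D.
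\end{gather*}
\end{lem}

\begin{proof}
Write $r=r_i$, $b=b_{ij}$, $\ta=\ta_{\al\be}$, $\eta=\eta_{\al\be}$ and $[n]=[n]_{t^r}$. We use the identity $[1+\ta]=t^{\pm r\ta}+t^{\mp r}[\ta]$. For $s_0\in\{0,r,\dots,c\}$ put
\[
H(s_0)=r\Big(\sum_{s''\ge s_0}-\sum_{s''<s_0}\Big)\ta_{(i,s''),\be}.
\]
Then $H(0)=b$, $H(c)=-b$, $H(s)=\eta+r\ta$ and $H(s+r)=\eta-r\ta$. It follows that
\begin{align}
\overline{\Delta_\al}\,P_{\al\be}&=t^{c-2s-2r}\big(t^{H(s+r)}-t^b\big)-t^{c-2s}\big(t^{H(s)}-t^b\big),\label{eq:tel1}\\
\overline{\Delta_\al}\,Q_{\al\be}&=t^{-H(s+r)}-t^{-H(s)}.\label{eq:tel2}
\end{align}

The first formula of the lemma holds by definition. Summing \eqref{eq:tel1} gives
\[
(\Psi_i(s_0),Y_\be^+)=t^{c-2s_0}(t^{H(s_0)}-t^b),
\]
which is $t^{-c}D$ for $s_0=c$. By \eqref{eq:Yminus},
\[
(Y_\al^-,Y_\be^+)=t^{c-2s+\eta}\big(t^{r\ta}-[1+\ta]\big)=\overline{Q_{\al\be}}.
\]

Next, \eqref{eq:sym} and the value of $(\Psi_j(c),Y_\al^+)$ just found give
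\begin{align*}
(Y_\al^+,\Psi_j(s'))&=-\sum_{s''\ge s'}\Delta_{(j,s'')}\big(\overline{P_{(j,s''),\al}}+D\big)\\
&=t^cD+\overline{(\Psi_j(s'),Y_\al^+)}-(t^c-t^{2s'-c})D
=\overline{(\Psi_j(s'),Y_\al^+)}+t^{2s'-c}D .
\end{align*}
For $s'=0$ this is $t^{-c}D$. Subtracting $t^{2s'-c}P_{\al\be}$ yields
$(Y_\al^+,Y_\be^-)=\overline{(Y_\be^-,Y_\al^+)}=Q_{\al\be}$.

Summing \eqref{eq:tel2} now gives $(\Psi_i(s_0),Y_\be^-)=t^{-H(s_0)}-t^{-b}$, which is $-D$ for $s_0=c$. Hence
\[
(Y_\al^-,Y_\be^-)=t^{-\eta}\big(t^{-r\ta}+t^r[\ta]\big)-t^{-b}=\overline{P_{\al\be}}.
\]
Finally,
\begin{align*}
(Y_\be^-,\Psi_i(0))&=-\sum_{s}\Delta_{(i,s)}\overline{Q_{(i,s),\be}}=-\overline{(\Psi_i(c),Y_\be^-)}=-D,\\
(\Psi_i(c),\Psi_j(0))&=-\sum_{s'}\Delta_{(j,s')}\,t^{-c}D=(t^{-2c}-1)D.\qedhere
\end{align*}
\end{proof}

Put $B=\sum_kb_{i\mu^k(j)}$. Then
\[
g_{ij}(x)=q^{B}\prod_{k\in\Z_N}\cf{D_{i\mu^k(j)}}(\xi^kx),\qquad K_ie_\be=q^Be_\be K_i\quad(\be\in J\text{ over }j).
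\]
The series $E(\Psi_i(c),z)$ involves only derivations, and $E(\Psi_i(0),z)$ only multiplications. So (Q4)--(Q6) follow from \eqref{eq:wick} and the last two lines of Lemma \ref{lem:pair}.

\begin{lem}\label{lem:exchange}
Let $\al,\be\in J$ lie over $i,j$, and let $\varepsilon,\varepsilon'$ be signs. Then
\[
X_\al^\varepsilon(z)X_\be^{\varepsilon'}(w)=f\,\mathcal N,\qquad
X_\be^{\varepsilon'}(w)X_\al^\varepsilon(z)=f'\,\mathcal N,
\]
where $\mathcal N$ is one and the same normally ordered product, and $f,f'$ are rational functions expanded in $w/z$ and $z/w$ respectively. We have $f/f'=g_{ij}(w/z)^{\pm1}$ if $\varepsilon=\varepsilon'=\pm$, and $f/f'=1$ if $\varepsilon\ne\varepsilon'$.
\end{lem}

\begin{proof}
Use \eqref{eq:wick}, and move $e_\al^{\pm1},e_\be^{\pm1}$ to the left of the diagonal operators. The ratio $f/f'$ is then a product over $k\in\Z_N$. In the $k$-th factor write
\[
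x=\xi^kw/z,\quad \be'=\mu^k\be,\quad \ta=\ta_{\al\be'},\quad \omega=\omega_{\al\be'},\quad b=b_{i\mu^k(j)},\quad g=\frac{q^b-x}{1-q^bx}.
\]
The commutator $C(\al,\be)$ and the powers of $z,w$ contribute $\big((-x)^{-\ta}q^{-\omega}\big)^{\varepsilon\varepsilon'}$. By \eqref{eq:sym}, \eqref{eq:inv} and Lemma \ref{lem:pair}, the other contributions are as follows.
\[
\begin{array}{c|c|c}
(\varepsilon,\varepsilon')&\text{oscillators}&\text{operators }q^{\theta}\\[2pt]\hline
(+,+)&(-x)^{\ta}q^{\omega}g\rule{0pt}{15pt}&1\\[3pt]
(-,-)&(-x)^{\ta}q^{-\omega}g^{-1}&q^{\eta_{\al\be'}-\eta_{\be'\al}+\ta(c_\al-c_\be)}\\[3pt]
(+,-)&(-x)^{-\ta}q^{-\ta(c_\be-\eta_{\be'\al})}&q^{\eta_{\be'\al}+\ta c_\be}
\end{array}
\]
By Lemma \ref{lem:eta}, the last entry of the second row is $q^{2\omega}$. The three products are therefore $g$, $g^{-1}$ and $q^{\omega_{\al\be'}+\omega_{\be'\al}}=1$. The case $(-,+)$ follows by exchanging $\al$ and $\be$.
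\end{proof}

Let $\varepsilon=\varepsilon'=\pm$. Since $P_{\al\be}=R_{\al\be}-t^{b_{ij}}$, and $P_{\al\be}=0$ when $a_{ij}=0$, both $F_{ij}^\pm f$ and $G_{ij}^\pm f'$ are Laurent polynomials. They are equal by Lemma \ref{lem:exchange}. This proves (Q8).

\begin{prop}
Relation \textup{(Q7)} holds on $\cF$.
\end{prop}

\begin{proof}
Let $\al,\be\in J$. If $\al\ne\be$, then no $\mu^k\be$ equals $\al$, so every $Q_{\al,\mu^k\be}$ is zero or a power of $t$. The function $f=f'$ of Lemma \ref{lem:exchange} is then a Laurent polynomial, and $[X_\al^+(z),X_\be^-(w)]=0$.

For $\al=\be=(i,s)$ we have
\[
X_\al^+(z)X_\al^-(w)=\rho_\al(w/z)\,:\!E(Y_\al^+,z)E(Y_\al^-,w)\!:(z/w)^\al q^{\theta_\al}.
\]
The product in the other order is given by the other expansion of $\rho_\al$. The poles of $\rho_\al(w/z)$ are simple and lie at $z=\xi^kq^{c_\al\pm r_i}w$ with $\mu^k(i)=i$. All factors above are invariant under $z\mapsto\xi^kz$ for these $k$.

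By \eqref{eq:Yminus} and the definition of $\theta_\al$, the operator multiplying $\rho_\al$ becomes
\begin{align*}
&E(\Psi_i(s),w)K_i(s)&&\text{at } z=q^{c_\al-r_i}w,\\
&E(\Psi_i(s+r_i),w)K_i(s+r_i)&&\text{at } z=q^{c_\al+r_i}w.
\end{align*}
For $s_0\in\{0,r_i,\dots,c\}$ put
\[
\Xi(s_0)=E(\Psi_i(s_0),w)K_i(s_0)\sum_{k:\,\mu^k(i)=i}\delta(\xi^kq^{2s_0-c}w/z).
\]
Partial fractions now give
\[
[X_\al^+(z),X_\al^-(w)]=\rho_\al^-\,\Xi(s)+\rho_\al^+\,\Xi(s+r_i).
\]
Multiply by $\kappa_\al$ and sum over $s$. By \eqref{eq:kappa} the sum telescopes to
\[
\frac{\epsilon_i\,\Xi(c)-\epsilon_i^{-1}\,\Xi(0)}{q_i-q_i^{-1}},
\]
which is the right side of (Q7).
\end{proof}

We turn to the Serre relations. We treat the upper sign. The argument for the lower sign is the same with $q^{-1}$ in place of $q$, because $(Y_\al^-,Y_\be^-)=\overline{P_{\al\be}}$.

Fix $i_1,\dots,i_n$. For a set $\cA$ of arrows and a point $\mathbf z\in(\C^\times)^n$, let $\cA_{\mathbf z}$ be the set of $e\in\cA$ with $\ell_e(\mathbf z)=0$. A \emph{cycle} is an oriented cycle without repeated vertices. Since $q$ is not a root of unity,
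\begin{equation}\label{eq:zero}
\text{the exponents along any cycle in $\cA_{\mathbf z}$ have sum }0.
\end{equation}
The following lemma compares an identity of rational functions with the corresponding identity of formal series.

\begin{lem}\label{lem:local}
Let $a_\sigma$ $(\sigma\in S_n)$ and $Z$ be Laurent polynomials. Suppose that
\[
\sum_{\sigma\in S_n} a_\sigma\prod_{e\in\cA\text{ forward in }\sigma}\ell_e^{-1}
\]
is zero as a rational function. Let $\Omega$ be the formal series obtained from this sum by expanding each $\ell_e^{-1}$, for $e\colon u\to v$, in powers of $z_v/z_u$. Assume that for every $\mathbf z$ one of the following holds:
\begin{itemize}
\item[(i)] $\cA_{\mathbf z}$ contains no cycle;
\item[(ii)] $\cA_{\mathbf z}$ is a cycle, and $Z$ lies in the ideal generated by the forms $\ell_e$, $e\in\cA_{\mathbf z}$.
\end{itemize}
Then $Z\Omega=0$.
\end{lem}

\begin{proof}
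Let $\mathcal B\subset\cA$ contain no cycle. We claim that $\prod_{e\in\cA\setminus\mathcal B}\ell_e$ annihilates $\Omega$. Choose $\tau\in S_n$ in which all arrows of $\mathcal B$ are forward. After multiplication by this product, only geometric series belonging to arrows of $\mathcal B$ remain. The result is therefore the expansion of the zero rational function in the region $|z_{\tau(1)}|\gg\dots\gg|z_{\tau(n)}|$. This proves the claim.

Now fix $\mathbf z$, and let $U=\prod_{e\in\cA\setminus\cA_{\mathbf z}}\ell_e$, so that $U(\mathbf z)\ne0$. In case (i) the claim gives $U\Omega=0$. In case (ii) it gives $U\ell_e\Omega=0$ for each $e\in\cA_{\mathbf z}$. In both cases $UZ\Omega=0$. Thus the annihilator of $Z\Omega$ in the Laurent polynomial ring lies in no maximal ideal, and so it contains $1$.
\end{proof}

Fix colors $\al_u=(i_u,s_u)$ for $1\le u\le n$. For an arrow $e\colon u\to v$ with label $k$, put
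\[
R_e=\cf{R_{\al_u,\mu^k\al_v}}(\xi^kz_v/z_u).
\]
This is a Laurent polynomial. By \eqref{eq:sym} and \eqref{eq:inv}, it changes only by a unit when $e$ is replaced by the arrow $v\to u$ with label $-k$. Call $e$ \emph{singular} if $t^{b_e}$ does not occur in $R_{\al_u,\mu^k\al_v}$. If $e$ is not singular, then $\ell_e$ divides $R_e$.

\begin{lem}\label{lem:neg}
An arrow $u\to v$ of positive exponent is singular if and only if $s_u>s_v$. Suppose that every arrow $u\to v$ of a cycle is singular and has exponent $2r_{i_u}$ or $-\max(r_{i_u},r_{i_v})$. Then the exponents along the cycle have negative sum.
\end{lem}

\begin{proof}
Let $e\colon u\to v$ have label $k$, and put $r=r_{i_u}$ and $\be=\mu^k\al_v$. If $b_e>0$, then $\be$ lies over $i_u$ and $b_e=2r$. According as $s_u<s_v$, $s_u=s_v$ or $s_u>s_v$, the polynomial $R_{\al_u\be}$ is
\[
t^{2r},\qquad t^{2r}+1+t^{-2r},\qquad t^{-2r}.
\]
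This proves the first claim. It also shows that $b_e\le c_{\al_u}-c_{\al_v}$ when $e$ is singular.

Now let $b_e=-\max(r_{i_u},r_{i_v})$. Then $[0,c]$ is divided into blocks of length $|b_e|$, and $M$ is the identity matrix. If the block of $\al_u$ comes before that of $\be$, then $R_{\al_u\be}=t^{b_e}$ and $e$ is not singular. If it comes later, then $c_{\al_u}>c_{\al_v}$. If the blocks coincide, then one of the two intervals fills the block, so $|c_{\al_u}-c_{\al_v}|<|b_e|$. Hence $b_e<c_{\al_u}-c_{\al_v}$ when $e$ is singular.

Summing around the cycle gives $\sum b_e\le0$. In particular some exponent is negative, and then the inequality is strict.
\end{proof}

\begin{prop}
Relation \textup{(Q9)} holds on $\cF$.
\end{prop}

\begin{proof}
Write each current in a Serre expression as a sum over colors. We show that the contribution of each choice $\al_1,\dots,\al_n$ vanishes separately. By \eqref{eq:wick},
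\[
X^+_{\al_{\sigma(1)}}(z_{\sigma(1)})\cdots X^+_{\al_{\sigma(n)}}(z_{\sigma(n)})=f_\sigma\,\mathcal N,\qquad
f_\sigma=(\text{unit})\prod_{e\text{ forward in }\sigma}R_e\,\ell_e^{-1}.
\]
Here $\mathcal N$ is a normally ordered product independent of $\sigma$, and the $\ell_e^{-1}$ are expanded as in Lemma \ref{lem:local}. Lemma \ref{lem:exchange} gives $f_\sigma=g_\sigma f_1$ as rational functions. For colors outside $J$, both statements follow by rescaling the variables by powers of $\xi$. By nullity, $\sum p_\sigma f_\sigma$ is zero as a rational function. We must prove that it is zero as a formal series.

In case (S1), let $\cA$ be the set of singular arrows. All other denominators cancel against the $R_e$. By \eqref{eq:zero} and Lemma \ref{lem:neg}, no $\cA_{\mathbf z}$ contains a cycle. Lemma \ref{lem:local} applies with $Z=1$.

In case (S2), write $r=r_i$, $b=b_{ij}=-(m-1)r$ and $w=z_{m+1}$. Let $\cA$ consist of the uncleared singular arrows within $\{1,\dots,m\}$, together with the uncleared arrows incident to $m+1$. Let $Z$ be the product of the $R_e$ over all arrows ending at $m+1$. Every denominator outside $\cA$ cancels against $p_\sigma$, or against a factor $R_e$ with $e$ inside $\{1,\dots,m\}$. So $\sum p_\sigma f_\sigma=Z\Omega$, with $\Omega$ as in Lemma \ref{lem:local}. It remains to check (ii) at a point $\mathbf z$ where $\cA_{\mathbf z}$ contains a cycle.

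By \eqref{eq:zero} and Lemma \ref{lem:neg}, this cycle passes through $m+1$. Its two arrows at $m+1$ have total exponent $-2(m-1)r$. It has at most $m-1$ other arrows, each of exponent at most $2r$. By \eqref{eq:zero} it has exactly $m-1$ of them, all of exponent $2r$. After renumbering, the cycle is
\[
m+1\to m\to\dots\to1\to m+1 .
\]
At $\mathbf z$ we then have
\begin{equation}\label{eq:wheel}
z_u=\xi^{k_u}q^{\,b+2(u-1)r}w\qquad(1\le u\le m),
\end{equation}
where $a_{i\mu^{k_1}(j)}=a_{ij}$ and $\mu^{k_u-k_1}(i)=i$.

An arrow $u\to v$ that vanishes at $\mathbf z$ has its label and exponent determined by $z_u/z_v$. Comparing \eqref{eq:wheel} with the exponents allowed in (S2), we see that $\cA_{\mathbf z}$ is exactly this cycle. Its forms generate the ideal of the curve \eqref{eq:wheel}, because the quotient ring is $\C[w^{\pm1}]$. So we must show that $Z$ vanishes on this curve.

The arrows $u+1\to u$ with $u<m$ are singular, so $s_1<\dots<s_m$ by Lemma \ref{lem:neg}. Put $\be=\mu^{k_1}\al_{m+1}$. Call a color $\al$ over $i$ a \emph{neighbor} if $\ta_{\al\be}=-1$. There are exactly $m-1$ neighbors. Let $\nu_u$ be the number of neighbors $(i,s)$ with $s<s_u$.

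If $\al_u$ is not a neighbor, then $R_{\al_u\be}=t^{b+2r\nu_u}$. By $\mu$-invariance, $Z$ then contains the factor
\[
1-\xi^{k_u}q^{\,b+2r\nu_u}w/z_u ,
\]
which vanishes on \eqref{eq:wheel} when $\nu_u=u-1$. Suppose that no non-neighbor $\al_u$ has $\nu_u=u-1$. We claim that at least $u$ neighbors $(i,s)$ have $s\le s_u$. By induction on $u$, we have $\nu_u\ge u-1$. Either $\al_u$ is itself a neighbor, or $\nu_u\ge u$; in both cases the claim follows. For $u=m$ it gives $m$ neighbors, a contradiction. Hence $Z$ vanishes on the curve.
\end{proof}

This completes the proof of part (1).

\begin{proof}[Proof of part \textup{(2)}]
The $k_i$ act diagonally. Grade $\cF$ by $\deg y_{\al,-m}=m$ and
\[
\deg T_\lambda=\tfrac12(\lambda|\lambda)-\tfrac12\sum_{\al\in J}\lambda_\al(\al|\al),\qquad \lambda=\sum_{\al\in J}\lambda_\al\al .
\]
Then $x^\pm_{i,n}$ has degree $-n$. By (Q0) we may assume $i\in\check I$.

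Under (LC1), adjacent vertices in one orbit have Cartan entry $-1$, so the corresponding matrix $M$ is the identity. Hence, for colors $\al,\al'$ over $i$,
\[
(\al|\al')=\delta_{\al\al'}\sum_{k\in\Z_N}a_{i\mu^k(i)},
\]
and the sum on the right is positive. Let $\bv\in S\otimes T_\lambda$ be homogeneous. The vector $(x_{i,n}^\pm)^l\bv$ lies in the sum of the spaces $S\otimes T_{\lambda\pm\nu}$, where $\nu$ runs over sums of $l$ colors over $i$. The least degree in these spaces grows quadratically in $l$. The vector has degree $\deg\bv-ln$, so it is zero for large $l$.
\end{proof}

The ``if'' direction of part (3) follows from parts (1) and (2). We finish with the converse, which uses only (Q0)--(Q8).

\begin{prop}\label{prop:necessary}
Under the hypotheses of Theorem \textup{\ref{thm:main}(3)}, suppose that there is a nonzero restricted integrable module of level $c$, where $c$ is a positive integer. Then $c$ is admissible.
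\end{prop}

\begin{proof}
By (Q0), $x^\pm_{i,n}=0$ unless $d_i\mid n$. For $n\in d_i\Z$ put $K=k_iq^{nc}$. Relations (Q3) and (Q7) give
\[
Kx^\pm_{i,\pm n}K^{-1}=q^{\pm2d_ir_i}x^\pm_{i,\pm n},\qquad
[x^+_{i,n},x^-_{i,-n}]=d_i\,\frac{K-K^{-1}}{q_i-q_i^{-1}} .
\]
After rescaling, these operators define an integrable action of quantum $\mathfrak{sl}_2$ with parameter $q^{d_ir_i}$.

Let $\bv\ne0$ be a common eigenvector of the $k_i$. By the representation theory of quantum $\mathfrak{sl}_2$, we have $k_i\bv=\pm q^{\chi_i(\bv)}\bv$ for a unique integer $\chi_i(\bv)$. Moreover, for all $n\in d_i\Z$,
\begin{equation}\label{eq:sl2}
\chi_i(\bv)+nc\in d_ir_i\Z,\qquad\text{and}\qquad \chi_i(\bv)+nc\ge0\ \text{ if }\ x^+_{i,n}\bv=0.
\end{equation}
The first statement gives $r_i\mid c$. The second shows that $x^+_{i,n}\bv\ne0$ for some $n$. As the module is restricted, there is a largest such $n$, say $n_i(\bv)$. Then
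\begin{equation}\label{eq:bound}
\chi_i(\bv)+(n_i(\bv)+d_i)\,c\ge0 .
\end{equation}

Let $a_{ij}<0$, put $d=\#\Gamma_{ij}$, and let $\bv'=x^+_{j,n_j(\bv)}\bv\ne0$. Apply (Q8) to $\bv$ and take the coefficient of $w^{-n_j(\bv)}$. The left side gives $z^dx_i^+(z)\bv'$. The right side contains no power of $z$ below $z^{-n_i(\bv)}$. Therefore
\[
n_i(\bv')\le n_i(\bv)+d .
\]
On the other hand, (Q3) and (LC2) give $\chi_i(\bv')=\chi_i(\bv)+d\,b_{ij}$.

Repeat the step $\bv\mapsto\bv'$ a total of $l$ times and apply \eqref{eq:bound} to the result. We obtain
\[
\chi_i(\bv)+(n_i(\bv)+d_i)\,c+l\,d\,(c+b_{ij})\ge0\qquad\text{for all }l\ge0 .
\]
Hence $c\ge-b_{ij}$.
\end{proof}

\end{document}
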